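\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand\thesubsection{\thesection.\Alph{subsection}}

\newcommand{\C}{{\mathbb C}}
\newcommand{\an}{{\mathcal O}}
\newcommand{\Bb}{{\mathcal B}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Ii}{{\mathcal I}}
\newcommand{\Jj}{{\mathcal J}}
\newcommand{\gtm}{{\mathfrak m}}
\newcommand{\gtn}{{\mathfrak n}}
\newcommand{\gtc}{{\mathfrak c}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\ol}{\overline}
\newcommand{\IC}{\overline{\mathcal O(X)}^{\,\nu}}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1.}}

\begin{document}
\title[Density and completeness of the integral closure]{Density and completeness of the integral closure\\ of a ring of holomorphic functions}
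\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By results of Hayes--Pourcin and Acquistapace--Broglia--Fernando, the integral closure of the ring $\an(X)$ of a reduced Stein space is dense in the ring $\an(X^\nu)$ of its normalization. We prove a converse: a normal holomorphically spreadable space $Y$ is Stein if and only if this density holds for every reduced space whose normalization is $Y$. The proof rests on a Steinness criterion that involves only the interiors of holomorphic hulls. We also extend the density theorem to holomorphically convex spaces, with interpolation and with optimal control of the degrees of the integral equations. Finally we decide when the completion is needed: the integral closure is the whole of $\an(X^\nu)$ if the local integral degrees are bounded, and it is meagre otherwise.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

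Let $X$ be a reduced complex space and $\pi:X^\nu\to X$ its normalization. We give $\an(X^\nu)$ the topology of uniform convergence on compact sets and write $\IC$ for the integral closure of $\an(X)$ in $\an(X^\nu)$. If $X$ is Stein, this is also the integral closure of $\an(X)$ in its total ring of fractions.

Acquistapace, Broglia and Fernando \cite[Thm.~1.2]{abf} proved that \emph{$\IC$ is dense in $\an(X^\nu)$ for every reduced Stein space $X$}. The irreducible case is due to Hayes and Pourcin \cite{hp}. Both papers contain examples in which the two rings differ. Three questions remain: whether the Stein hypothesis is needed, what the degrees of the approximating elements are, and for which spaces the two rings coincide.

Our first result says that, as a condition on the normalization, the Stein hypothesis is the exact one. A space $Y$ is \emph{holomorphically spreadable} if each of its points is isolated in a fiber of some holomorphic map $Y\to\C^r$. Holomorphically separable spaces are spreadable.

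\begin{thm}[Density characterizes Stein spaces]\label{main}
For a normal holomorphically spreadable space $Y$ the following are equivalent:
\begin{itemize}
\item[(i)] $Y$ is Stein.
\item[(ii)] $\IC$ is dense in $\an(Y)$ for every reduced space $X$ with normalization $Y$.
\item[(iii)] Every reduced space with normalization $Y$ is holomorphically spreadable.
\end{itemize}
If $Y$ is not Stein, then {\rm(ii)} and {\rm(iii)} fail for a space $X$ such that $Y\to X$ is a homeomorphism and is biholomorphic outside a discrete set. If $Y$ is in addition a connected manifold, we can arrange that $\an(X)=\C$.
\end{thm}

Spreadability cannot be omitted, since (ii) is trivial when $\an(Y)=\C$. Examples in which holomorphic separability does not pass from $X^\nu$ to $X$ have long been known (see \cite{w}). Theorem \ref{main} shows that this happens for \emph{every} separable normal space that is not Stein. Its main ingredient is the following criterion, where $\widehat L$ denotes the $\an(Y)$-convex hull of $L$.

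\begin{thm}[Steinness criterion]\label{criterion}
Let $Y$ be a reduced holomorphically spreadable space of finite dimension such that $\Sing(Y)$ is Stein or empty. Suppose that for each compact set $L\subset Y$ every connected component of $\Int(\widehat L)$ is relatively compact. Then $Y$ is Stein.
\end{thm}

Nothing is assumed about the part of $\widehat L$ that has no interior, and there is no cohomological hypothesis as in the criterion of \cite{va}. The proof uses two classical ideas: displacing a hull along vector fields, as in Hirschowitz \cite{h}, and patching local constructions with a strictly plurisubharmonic function, as in Elencwajg \cite{e}.

We turn to the other two questions, which we treat for holomorphically convex $X$. Let $\rho:X\to S$ be the Remmert reduction, so that $S$ is Stein and $\an(S)=\an(X)$. Put $\Bb:=(\rho\circ\pi)_*\an_{X^\nu}$. If $X$ is Stein, then $S=X$ and $\Bb$ is the sheaf of weakly holomorphic functions. For an element $b$ of an $A$-algebra, let $\deg_A(b)\in\{1,2,\ldots,\infty\}$ be the least degree of a monic polynomial over $A$ that vanishes at $b$. For $f\in\an(X^\nu)$ and $s\in S$ set
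$$
\deg(f):=\deg_{\an(X)}(f),\quad\deg_s(f):=\deg_{\an_{S,s}}(f_s),\quad d(s):=\max_{b\in\Bb_s}\deg_{\an_{S,s}}(b).
$$
The function $d$ is finite and locally bounded.

\begin{thm}[Density with control of the degree]\label{degree}
Let $X$ be a reduced holomorphically convex space, $f\in\an(X^\nu)$, $K\subset S$ a holomorphically convex compact set, $k\geq1$ and $\varepsilon>0$.
\begin{itemize}
\item[(i)] $\deg(f)=\sup_{s\in S}\deg_s(f)$. Thus $f\in\IC$ if and only if its local degrees are bounded.
\item[(ii)] Let $\Jj\subset\an_S$ be a coherent ideal with zero set $T$. If $\deg_s(f)\leq k$ for all $s\in K\cup T$, there is $h\in\an(S)$ such that $|h-1|<\varepsilon$ on $K$, $h-1\in H^0(S,\Jj)$ and $\deg(hf)\leq k$.
\item[(iii)] If $d\leq k$ on $K$, there is $h\in\an(S)$ such that $|h-1|<\varepsilon$ on $K$ and $\deg(hg)\leq\binom{k+1}{2}$ for all $g\in\an(X^\nu)$.
\end{itemize}
In particular, $\IC$ is dense in $\an(X^\nu)$.
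\end{thm}

The bound in (ii) is optimal: every function that agrees with $f$ to a high enough order over $s$ has degree at least $\deg_s(f)$ (Remark \ref{optimal}).

\begin{thm}[Completeness of the integral closure]\label{complete}
For a reduced holomorphically convex space $X$ the following are equivalent:
\begin{itemize}
\item[(i)] $\IC=\an(X^\nu)$, that is, $\IC$ is complete.
\item[(ii)] $\IC$ is not meagre in $\an(X^\nu)$.
\item[(iii)] The function $d$ is bounded on $S$.
\end{itemize}
In all cases $\sup\{\deg(f):f\in\IC\}=\sup_{s\in S}d(s)$.
\end{thm}

\begin{cor}\label{fibers}
Let $X$ be a reduced Stein space such that the local embedding dimensions of $X^\nu$ are bounded. Then $\IC=\an(X^\nu)$ if and only if the fibers of $\pi$ have bounded length. For a Stein curve this means that its multiplicities are bounded.
\end{cor}

One might hope for such a geometric criterion on all Stein spaces, in terms of the fibers of $\pi$ or of the equivalence relation $X^\nu\times_XX^\nu$. There is none. In Example \ref{twins} we construct two irreducible Stein surfaces with the same normalization and the same equivalence relation, nilpotent structure included, such that equality holds for exactly one of them.

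Multiplication by a function close to $1$ on $K$ is the device of \cite[Lem.~3.1]{abf}. The integral degree of a ring extension is studied in \cite{gp,gopp}, and \cite[\S2]{gopp} contains the algebraic analogue of Theorem \ref{degree}(i), in which all maximal ideals are used. Ideals of leading coefficients and the generic element of an algebra appear in Voight \cite[\S1]{vo}. We do not know whether the bound in Theorem \ref{degree}(iii) is optimal, and we do not characterize the individual non-Stein spaces for which density holds.

\subsection*{Structure of the article}
Section \ref{s2} fixes conventions and states the results we quote. Section \ref{s3} contains the proofs of Theorems \ref{main} and \ref{criterion}, and a quasi-affine surface for which density fails. Section \ref{s4}, which is independent of Section \ref{s3}, contains the proofs of the remaining results and Example \ref{twins}.

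\section{Basic facts on complex spaces and integral extensions}\label{s2}

\subsection{Stein spaces}
Complex spaces are second countable and, except for fibers and fiber products, reduced. The empty space counts as Stein. We use Cartan's Theorems A and B, the Oka--Weil theorem and the coherence of proper direct images without further comment \cite{gr1,gr2}. A space that is finite over a Stein space is Stein, and a space that is finite over a spreadable space is spreadable. We also need two theorems.
\begin{itemize}
\item (Narasimhan \cite{n2}) A space is Stein if and only if its normalization is Stein. In particular, it is Stein if all its irreducible components are.
\item (Siu \cite{s}) A closed Stein subspace of a complex space has a Stein open neighborhood.
\end{itemize}

\subsection{Plurisubharmonic functions}
An upper semicontinuous function is \emph{plurisubharmonic} (psh) if it is subharmonic or $-\infty$ along every analytic disc. By \cite{fn} this agrees with the definition by local extension to an ambient space. A function $\varphi$ is \emph{strictly psh} if locally $\varphi-\delta|z|^2$ is psh for some $\delta>0$ and some local embedding $z$. In that case, if $\chi$ is smooth near a compact set, then $\chi+C\varphi$ is psh near that set for $C$ large. The solution of the Levi problem \cite{n1,r,fn} states that \emph{a space with a continuous strictly psh exhaustion function is Stein}. The next fact is known (compare \cite{an}).

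\begin{lem}\label{spsh}
A spreadable space $Y$ carries a continuous strictly psh function $\varphi\geq0$.
\end{lem}
\begin{proof}
Given $y\in Y$, choose $F:Y\to\C^r$ and a relatively compact neighborhood $V$ of $y$ such that $y$ is the only zero of $F$ in $\ol V$ and there is an embedding $z$ defined near $\ol V$. Take $c$ with $\log|F|+c>|z|^2$ on $\partial V$. Let $\varphi_y$ be $\max\{\log|F|+c,|z|^2\}$ on $V$ and $\max\{\log|F|+c,0\}$ elsewhere. This function is continuous, psh and non-negative, and it equals $|z|^2$ near $y$. A locally uniformly convergent series $\sum_j\varepsilon_j\varphi_{y_j}$, with $\varepsilon_j>0$ and suitable points $y_j$, has the required properties.
\end{proof}

\subsection{Pinching}
We recall a standard construction of non-normal spaces.

\begin{lem}\label{pinch}
Let $Y$ be normal and let $\{y_j\}$ be a closed discrete subset. For each $j$ let $A_j\subset\an_{Y,y_j}$ be a $\C$-subalgebra that contains a power of the maximal ideal. The subsheaf of $\an_Y$ with stalks $A_j$ at $y_j$ and $\an_{Y,y}$ elsewhere defines a reduced complex space $X$, and the identity $Y\to X$ is its normalization.
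\end{lem}
\begin{proof}
The question is local at $y_j$. Let $g_1,\ldots,g_r$ generate a positive power of the maximal ideal that is contained in $A_j$. The ring $\an_{Y,y_j}$ is finite over the ring of convergent power series in $g_1,\ldots,g_r$, and the latter lies in $A_j$. Hence $A_j$ is an analytic algebra, and its inclusion in $\an_{Y,y_j}$ comes from a finite map of reduced germs. As $\an_{Y,y_j}/A_j$ has finite length, coherence shows that this map is biholomorphic outside $y_j$.
\end{proof}

\subsection{Integral degree}
By the Cayley--Hamilton theorem, if an $A$-algebra is generated by $m$ elements as an $A$-module, all its elements have degree at most $m$.

\begin{lem}\label{span}
Let $A$ be a $\C$-algebra and let $b_1,\ldots,b_n$ belong to an $A$-algebra. Suppose that $\deg_A(\sum_i\lambda_ib_i)\leq k$ for all $\lambda$ in a set $\Lambda\subset\C^n$ on which no non-zero form of degree $k$ vanishes. Then the $A$-module $A[b_1,\ldots,b_n]$ is generated by the $\binom{k+n-1}{n}$ monomials of degree less than $k$.
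\end{lem}
\begin{proof}
The powers $(\sum_i\lambda_iT_i)^k$, $\lambda\in\Lambda$, span the space of forms of degree $k$. So each monomial of degree $k$ in the $b_i$ is an $A$-linear combination of monomials of lower degree.
\end{proof}

\section{Density and the Stein property}\label{s3}

We first deduce Theorem \ref{main} from Theorem \ref{criterion}, and then prove the latter.

\begin{proof}[Proof of Theorem \ref{main}]
If $Y$ is Stein, so is every $X$ with normalization $Y$. This gives (iii), and (ii) is \cite[Thm.~1.2]{abf} or Theorem \ref{degree}. Assume from now on that $Y$ is not Stein.

\step{1} \emph{A domain on which all functions are bounded.} Some irreducible component of $Y$ is not Stein. Let $W\subset Y$ be a non-Stein irreducible closed analytic subset of least dimension. Then $\dim W>0$. The normalization $W^\nu$ is connected, spreadable and not Stein, and the natural map $\iota:W^\nu\to Y$ is finite. The analytic set $\iota(\Sing(W^\nu))$ has smaller dimension than $W$, so its irreducible components are Stein. Hence $\Sing(W^\nu)$ is Stein. If $Y$ is a connected manifold we take $W:=Y$ instead, and the same assertions hold.

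By Theorem \ref{criterion} there is a connected open set $U\subset W^\nu$ that is not relatively compact and lies in the hull of a compact set. Every element of $\an(W^\nu)$ is bounded on $U$.

\step{2} \emph{Construction of $X$.} Choose points $p_j\in U$, $j\geq1$, that leave every compact subset of $W^\nu$. After passing to a subsequence, the points $y_j:=\iota(p_j)$ are distinct and form a closed discrete set. Fix a compact set $Q\subset U$ with non-empty interior. For each $j$ there is $k_j\geq1$ such that
\begin{equation}\label{montel}
g\in\an(U),\quad|g|\leq1,\quad g_{p_j}\in\gtm_{p_j}^{k_j}\quad\Longrightarrow\quad|g|\leq1/j\ \text{ on }Q.
\end{equation}
Otherwise Montel's theorem would give a non-zero $g\in\an(U)$ whose germ lies in every power of $\gtm_{p_j}$, which is impossible because $U$ is normal and connected. Let $X$ be the space given by Lemma \ref{pinch} for the algebras $A_j:=\C+\gtm_{y_j}^{k_j}$.

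\step{3} \emph{Every element of $\IC$ is constant on $W$.} Let $a\in\an(X)$ and let $c>0$ be a bound for $|a\circ\iota|$ on $U$. The germ of $a\circ\iota-a(y_j)$ at $p_j$ lies in $\gtm_{p_j}^{k_j}$. By \eqref{montel}, $|a\circ\iota-a(y_j)|\leq2c/j$ on $Q$ for all $j$. Thus $a\circ\iota$ is constant on $Q$, and $a$ is constant on $W$. In particular $X$ is not spreadable, and $\an(X)=\C$ if $W=Y$.

An element of $\IC$ therefore satisfies on $W$ a monic equation with constant coefficients, so it is constant on the connected set $W$. The same holds for limits of such elements. Since $Y$ is spreadable, some element of $\an(Y)$ is not constant on $W$. Hence $\IC$ is not dense.
\end{proof}

\subsection{Thickening of holomorphic functions}
The next lemma separates a compact set from the regular points on the boundary of a larger hull. The point $q$ is allowed to belong to $\widehat L$.

\begin{lem}\label{thick}
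Let $Y$ be a space with a continuous strictly psh function $\varphi$. Let $K,L\subset Y$ be compact sets with $K\subset\Int(L)$, and let $G\Subset Y$ be an open set containing $K$. If $q\in G$ is a regular point and $q\notin\Int(\widehat L)$, there is a continuous psh function $u\geq0$ on $G$ with $u|_K=0$ and $u(q)>0$.
\end{lem}
\begin{proof}
\step{1} \emph{Reachable sets.} The sheaf of derivations of $\an_Y$ is coherent. Choose finitely many open sets $V_a'\Subset V_a\Subset V_a''$ such that the $V_a'$ cover $\ol G$ and this sheaf is generated on $V_a''$ by vector fields $\xi_{a,1},\ldots,\xi_{a,m}$. We may assume that $V_a''$ is a closed analytic subset of an open set in some $\C^n$, and that the $\xi_{a,i}$ extend to holomorphic vector fields on this open set that preserve the ideal of $V_a''$.

For a continuous map $w:[0,1]\to\C^m$ consider the differential equation
\begin{equation}\label{ode}
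\gamma'(t)=\sum_iw_i(t)\,\xi_{a,i}(\gamma(t)),\qquad\gamma(0)=y.
\end{equation}
Its solutions stay in $Y$, because the values along $\gamma$ of local generators of the ideal of $Y$ satisfy a homogeneous linear system. The equation does not depend on the embedding, as it can be tested on holomorphic functions. There is $r_0>0$ such that, for $y\in\ol V_a$ and $|w|\leq r_0$, the solution exists on $[0,1]$ and stays in a fixed compact subset of $V_a''$. For $r\leq r_0$ let $R_a(y,r)$ be the set of the endpoints $\gamma(1)$ obtained with $|w|\leq r$.

These paths shrink to $y$ as $r\to0$, uniformly in $y$. If $y$ is regular and $r>0$, then $R_a(y,r)$ is a neighborhood of $y$: use constant $w$ and the implicit function theorem.

By a partition of unity, $\xi_{a,i}=\sum_jc_{ij}\xi_{b,j}$ on $V_a''\cap V_b''$ with continuous coefficients $c_{ij}$, which are bounded near $\ol V_a\cap\ol V_b$. A short solution of \eqref{ode} that starts in this set is therefore also a solution for the index $b$, with $w$ replaced by $(\sum_iw_i\cdot(c_{ij}\circ\gamma))_j$. After decreasing $r_0$ we find $M\geq1$ such that
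\begin{equation}\label{compare}
R_a(y,r)\subset R_b(y,Mr)\qquad\text{for }y\in\ol V_a\cap\ol V_b,\ Mr\leq r_0.
\end{equation}

\step{2} \emph{Suprema over reachable sets.} For $f\in\an(Y)$ put $\Psi_a(y,r):=\sup_{R_a(y,r)}|f|$, which is non-decreasing in $r$. We claim: \emph{if $v$ is continuous and psh on an open subset of $V_a$ and $e^v<r_0$, then $y\mapsto\Psi_a(y,e^{v(y)})$ is continuous and psh.}

For $|w|\leq1$ let $\Phi_w(y,\zeta)$ be the endpoint of the solution of \eqref{ode} for $\zeta w$. This map is holomorphic on $V_a\times\{|\zeta|<r_0\}$, and
$$
\Psi_a(y,|\zeta|)=\sup_{|w|\leq1}|f(\Phi_w(y,\zeta))|.
$$
The functions $f\circ\Phi_w$ are uniformly bounded, hence equicontinuous. So $\Psi_a(y,|\zeta|)$ is continuous and psh in $(y,\zeta)$.

Let $\lambda$ be a closed analytic disc in the domain of $v$. Let $g$ be a holomorphic function on the open unit disc whose real part has boundary values $v\circ\lambda$. Then $v\circ\lambda\leq\operatorname{Re}g<\log r_0$. The subharmonic function $\Psi_a(\lambda,|e^g|)$ is at least $\Psi_a(\lambda,e^{v\circ\lambda})$, and the two agree on the boundary circle. This gives the sub-mean value inequality and proves the claim.

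\step{3} \emph{Patching.} Let $\chi_a$ be a smooth function with compact support in $V_a$ and equal to $\log M$ on $V_a'$. Take $C$ such that all the functions $\chi_a+C\varphi$ are psh on $G$, and set $r_a:=\delta\exp(\chi_a+C\varphi)$. Here $\delta>0$ is so small that $Mr_a<r_0$ on $G$ and $R_a(y,r_a(y))\subset L$ for $y\in K\cap V_a$. Define on $G$
$$
u_f(y):=\max\{\Psi_a(y,r_a(y)):\ y\in V_a\}.
$$
Suppose that $y_0\in G\cap\partial V_a$, and choose $b$ with $y_0\in V_b'$. Near $y_0$ we have $r_b=Mr_a$, so by \eqref{compare} the term of index $a$ does not exceed the term of index $b$. Hence $u_f$ is locally a maximum of finitely many continuous psh functions.

Finally take $a$ with $q\in V_a$. The neighborhood $R_a(q,r_a(q))$ of $q$ does not depend on $f$, and it contains a point $q'\notin\widehat L$. Choose $f$ with $|f|\leq1$ on $L$ and $|f(q')|>1$. Then $u_f\leq1$ on $K$ and $u_f(q)>1$, so $u:=\max\{u_f-1,0\}$ is as required.
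\end{proof}

\subsection{Construction of an exhaustion function}

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $\varphi$ be given by Lemma \ref{spsh} and put $Z:=\Sing(Y)$. Steps 1 and 2 establish the following assertion.

\smallskip
$(*)$ \emph{For each compact set $K\subset Y$ there is a compact set $N\supset K$ with this property: if $G$ is open, $N\subset G\Subset Y$ and $Q\subset G\setminus N$ is compact, then some continuous psh function $v\geq0$ on $G$ vanishes on $K$ and is positive on $Q$.}
\smallskip

Let $L$ be a compact neighborhood of $K$, and let $U$ be the union of the finitely many connected components of $\Int(\widehat L)$ that meet $K$. By hypothesis $U\Subset Y$. Moreover $K\subset U$ and $\partial U\cap\Int(\widehat L)=\varnothing$. By Siu's theorem $Z$ has a Stein neighborhood $\Omega$. Choose a continuous psh exhaustion function $\sigma$ of $\Omega$ that is negative on $Z\cap\ol U$, and define the compact set
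$$
N:=\ol U\cup\{z\in Z:\ \sigma(z)\leq0\}.
$$
Fix $G$ as in $(*)$. By taking finite sums, it is enough to treat the case $Q=\{q\}$.

\step{1} \emph{There is a continuous psh function $\theta$ on $G$ with $\theta=\sigma$ on $Z\cap G$ and $\theta(q)>0$.}

If $Z\cap\ol G=\varnothing$, take $\theta:=1$. Otherwise let $P\subset\Omega$ be a compact neighborhood of $Z\cap\ol G$. Choose $h_1,\ldots,h_r\in\an(\Omega)$ that generate the ideal sheaf of $Z$ at each point of $P$. Let $\chi$ be a smooth function with support in $\Int(P)$ and equal to $1$ near $Z\cap\ol G$, and set
$$
\psi:=\chi\log\sum_i|h_i|^2+C\varphi.
$$
The first summand is psh on the interior of $\{\chi=1\}$. The rest of $\ol G$ is a compact set disjoint from $Z$, near which this summand is smooth. So $\psi$ is psh on $G$ for $C$ large. On $\ol G$ it is continuous with values in $[-\infty,\infty)$, and it equals $-\infty$ exactly on $Z$.

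Choose $C'$ so large that $\psi+C'>\sigma$ on the compact set $\ol G\cap\partial P$, and that $\psi(q)+C'>0$ in case $q\notin Z$. Let $\theta$ be $\max\{\sigma,\psi+C'\}$ on $G\cap P$ and $\psi+C'$ on $G\setminus P$. This function is continuous and psh, and it equals $\sigma$ on $Z\cap G$. If $q\in Z$, then $\theta(q)=\sigma(q)>0$ because $q\notin N$.

\step{2} \emph{Proof of $(*)$.} The compact set $\Gamma:=\{y\in\partial U:\theta(y)\geq0\}$ does not meet $Z$, since $\theta=\sigma<0$ on $Z\cap\ol U$. It does not meet $\Int(\widehat L)$ either. So Lemma \ref{thick} applies at each point of $\Gamma$. A large multiple of a finite sum of the resulting functions is a continuous psh function $u\geq0$ on $G$ with $u|_K=0$ and $u>\theta$ on $\Gamma$. Then $u>\theta$ on all of $\partial U$. Consequently
$$
v:=\begin{cases}u&\text{on }U,\\ \max\{u,\theta\}&\text{on }G\setminus U\end{cases}
$$
is continuous and psh. It vanishes on $K$, and $v(q)\geq\theta(q)>0$.

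\step{3} \emph{The exhaustion function.} Choose an exhaustion of $Y$ by compact sets $K_i$ such that the set $N$ attached to $K_i$ by $(*)$ lies in $\Int(K_{i+1})$. By $(*)$ there is a continuous psh function $u_i\geq0$ on a neighborhood of $K_{i+3}$ that vanishes on $K_i$ and is positive on $K_{i+3}\setminus\Int(K_{i+1})$. Multiplying $u_1,u_2,\ldots$ in turn by large constants, we obtain
$$
u_i\geq i\ \text{ on }K_{i+3}\setminus\Int(K_{i+1}),\qquad u_{i+1}>u_i\ \text{ on }\partial K_{i+3}.
$$
Define $u(y):=\max\{u_i(y):y\in\Int(K_{i+3})\}$. Near any point all but finitely many $u_i$ vanish, and near $\partial K_{i+3}$ the term $u_i$ can be omitted. Thus $u$ is continuous and psh on $Y$. In addition $u\geq i$ outside $K_{i+1}$. Therefore $u+\varphi$ is a continuous strictly psh exhaustion function, and $Y$ is Stein.
\end{proof}

\subsection{A quasi-affine surface without density}
The spaces $X$ built above have few holomorphic functions. Density can also fail on an open subset of a Stein space.

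\begin{example}
The surface $\{x_3^2=x_1x_2^2\}\subset\C^3$ is normalized by $(z,w)\mapsto(z^2,w,zw)$. Let $X$ be the complement in it of the line $\{x_1=1,\,x_3=x_2\}$. Then
$$
X^\nu=\C^2\setminus(\{z=1\}\cup\{(-1,0)\}).
$$
Let $a\in\an(X)$. By Hartogs' theorem $a(z,0)$ extends across $z=-1$. It is an even function, so it also extends across $z=1$. Hence $g(z,0)$ is bounded near $z=1$ for every $g\in\IC$. The continuous linear form $g\mapsto\int_{|z-1|=1}g(z,0)\,dz$ thus vanishes on $\IC$, but not at $1/(z-1)\in\an(X^\nu)$.
\end{example}

\section{Degrees of integral equations}\label{s4}

In this section $X$ is holomorphically convex, and $S$ and $\Bb$ are as in the Introduction. The $\an_S$-algebra $\Bb$ is coherent and $H^0(S,\Bb)=\an(X^\nu)$. The function $\mu(s):=\dim_\C\Bb_s/\gtm_s\Bb_s$ is locally bounded, and $d\leq\mu$ by Nakayama's lemma and Cayley--Hamilton. For $m\geq1$ the map
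\begin{equation}\label{jets}
\an(X^\nu)\longrightarrow\Bb_s/\gtm_s^m\Bb_s
\end{equation}
is surjective by Theorem B. It is also continuous. Indeed, the Remmert reduction $S'$ of $X^\nu$ is finite over $S$, the Fr\'echet algebras $\an(X^\nu)$ and $\an(S')$ coincide, and \eqref{jets} depends only on finite jets at the points of $S'$ over $s$.

\subsection{Higher conductors}
Let $B$ be a finite $A$-algebra. Denote by $\gtc_k(B/A)$ the ideal of all $h\in A$ such that
\begin{equation}\label{cond}
h\beta^k\in\sum_{j<k}A[t]\beta^j
\end{equation}
for every finite set of variables $t$ and every $\beta\in B[t]$. For $k=1$ this is the conductor. If $b_1,\ldots,b_n$ generate $B$ as an $A$-module, it suffices to test \eqref{cond} on $\beta:=\sum_it_ib_i$, since all other elements arise from this one by substitution. Taking homogeneous parts in $t$, we see that $\gtc_k(B/A)$ is the annihilator of the class of $\beta^k$ in the finite $A$-module
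$$
M_k:=B[t]_k\Big/\sum_{j<k}A[t]_{k-j}\,\beta^j.
$$
Consequently the ideals $\gtc_k(\Bb_s/\an_{S,s})$ are the stalks of a coherent ideal $\Cc_k\subset\an_S$. If $\Cc_{k,s}=\an_{S,s}$, then $d(s)\leq k$. We prove a converse up to a quadratic loss.

\begin{lem}\label{generic}
Let $A$ be a finite dimensional $\C$-algebra and $B$ a finite $A$-algebra. If the elements of degree at most $k$ are Zariski dense in the vector space $B$, then $\gtc_\ell(B/A)=A$ for $\ell:=\binom{k+1}{2}$.
\end{lem}
\begin{proof}
Let $b_1,\ldots,b_n$ be a $\C$-basis of $B$ and $\beta(t):=\sum_it_ib_i$. For $\tau\in\C^n$ the equation $\beta(\tau)^k=\sum_{j<k}a_j\beta(\tau)^j$ is a $\C$-linear system in $(a_j)\in A^k$ whose coefficients are polynomials in $\tau$. It is solvable for a Zariski dense set of $\tau$. In particular it is solvable at a point where its matrix and its augmented matrix both have their generic ranks. Hence it is solvable over $\C(t)$, that is,
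$$
q(t)\beta(t)^k=\sum_{j<k}a_j(t)\beta(t)^j\qquad\text{with }0\neq q\in\C[t],\ a_j\in A[t].
$$
Fix $\tau$ with $q(\tau)\neq0$ and put $c:=\beta(\tau)\in B$. For all but finitely many $\lambda\in\C$ the polynomial $q(t+\lambda\tau)$ is a unit of $\C[[t]]$. Substituting $t+\lambda\tau$ for $t$, we find that $\beta+\lambda c\in B[[t]]$ has degree at most $k$ over $A[[t]]$ for these $\lambda$. By Lemma \ref{span} the $A[[t]]$-module $A[[t]][\beta,c]$ has $\ell$ generators. So $\beta$ satisfies a monic equation of degree $\ell$ over $A[[t]]$. Its homogeneous part of degree $\ell$ in $t$ shows that $1\in\gtc_\ell(B/A)$.
\end{proof}

\begin{lem}\label{nowhere}
Let $s\in S$, $k\geq1$ and $\ell:=\binom{k+1}{2}$. If $\Cc_{\ell,s}\neq\an_{S,s}$, then $d(s)>k$ and the set $\{f\in\an(X^\nu):\deg_s(f)\leq k\}$ is nowhere dense.
\end{lem}
\begin{proof}
Form the module $M_\ell$ for $\Bb_s$ over $\an_{S,s}$. The class of $\beta^\ell$ in it is not zero. By Krull's intersection theorem it remains non-zero in $M_\ell/\gtm_s^mM_\ell$ for some $m$. This quotient is the module $M_\ell$ attached to $A:=\an_{S,s}/\gtm_s^m$ and $B:=\Bb_s/\gtm_s^m\Bb_s$, so $\gtc_\ell(B/A)\neq A$. By Lemma \ref{generic} the elements of $B$ of degree at most $k$ lie in a proper algebraic subset. Hence $d(s)>k$. The preimage of this algebraic subset under the continuous linear surjection \eqref{jets} is closed and has empty interior.
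\end{proof}

\subsection{Approximation and completeness}

\begin{proof}[Proof of Theorem \ref{degree}]
\step{1} \emph{Let $\Ii\subset\an_S$ be a coherent ideal with $\Ii_s=\an_{S,s}$ for $s\in K\cup T$. Then there is $h\in H^0(S,\Ii)$ such that $|h-1|<\varepsilon$ on $K$ and $h-1\in H^0(S,\Jj)$.}

Since $\Ii+\Jj=\an_S$, we can write $1=h_0+h_1$ with $h_0\in H^0(S,\Ii)$ and $h_1\in H^0(S,\Jj)$. By Theorem A there are $g_1,\ldots,g_r\in H^0(S,\Ii)$ without common zeros on $K$. On a Stein neighborhood of $K$ we have $1=\sum_ic_ig_i$ with holomorphic $c_i$. Approximating the $c_i$ by the Oka--Weil theorem, we get $g\in H^0(S,\Ii)$ as close to $1$ on $K$ as we wish. Then $h:=h_0+gh_1$ works, because $h-1=(g-1)h_1$.

\step{2} Let $\Ii_k(f)\subset\an_S$ be the coherent ideal of the germs $h$ such that $hf^k\in\sum_{j<k}\an_Sf^j$. Its stalk at $s$ is the unit ideal if and only if $\deg_s(f)\leq k$. We claim: \emph{if $h\in H^0(S,\Ii_k(f))$, then $\deg(hf)\leq k$.}

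Theorem B applied to the epimorphism $\an_S^k\to\sum_{j<k}\an_Sf^j$ gives $a_j\in\an(S)$ with $hf^k=\sum_{j<k}a_jf^j$. Therefore
$$
(hf)^k=\sum_{j<k}a_jh^{k-1-j}(hf)^j.
$$

\step{3} The inequality $\deg(f)\geq\sup_s\deg_s(f)$ is clear, and the opposite one is Step 2 with $h=1$. This proves (i). For (ii) apply Step 1 to $\Ii_k(f)$ and then Step 2.

For (iii) put $\ell:=\binom{k+1}{2}$. By Lemma \ref{nowhere}, $\Cc_{\ell,s}=\an_{S,s}$ for $s\in K$. Apply Step 1 to $\Cc_\ell$ with $\Jj=\an_S$. As $\Cc_\ell\subset\Ii_\ell(g)$ for every $g\in\an(X^\nu)$, Step 2 gives $\deg(hg)\leq\ell$.

Density follows because $d$ is locally bounded and $S$ is exhausted by holomorphically convex compact sets.
\end{proof}

\begin{remark}\label{optimal}
Let $b\in\Bb_s$ have degree $k\geq2$. By Krull's theorem there is $m$ such that
$$
b^{k-1}\notin\sum_{j<k-1}\an_{S,s}b^j+\gtm_s^m\Bb_s.
$$
Hence every germ congruent to $b$ modulo $\gtm_s^m\Bb_s$ has degree at least $k$. In particular, no bound smaller than $\sup_{s\in T}\deg_s(f)$ is compatible with interpolation of arbitrary order along $T$ in Theorem \ref{degree}(ii).
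\end{remark}

\begin{proof}[Proof of Theorem \ref{complete}]
Theorem \ref{degree}(i) gives (iii) $\Rightarrow$ (i), and Baire's theorem gives (i) $\Rightarrow$ (ii). Suppose that $d$ is unbounded. Given $k$, put $\ell:=\binom{k+1}{2}$ and choose $s$ with $d(s)>\ell$. Then $\Cc_{\ell,s}\neq\an_{S,s}$, so $\{f:\deg(f)\leq k\}$ is nowhere dense by Lemma \ref{nowhere}. The union of these sets is $\IC$, which is therefore meagre. This proves (ii) $\Rightarrow$ (iii).

In the last formula the inequality $\leq$ follows from Theorem \ref{degree}(i). For the other one, fix $s$ with $d(s)\geq2$, a germ $b\in\Bb_s$ of degree $d(s)$, and $m$ as in Remark \ref{optimal}. Choose $f\in\an(X^\nu)$ with $f_s\equiv b$ modulo $\gtm_s^m\Bb_s$. Apply Theorem \ref{degree}(ii) with $K=\{s\}$ and with $\Jj$ the $m$-th power of the ideal sheaf of $s$. We obtain $hf\in\IC$ with $(hf)_s\equiv b$, and so $\deg(hf)\geq d(s)$.
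\end{proof}

\begin{proof}[Proof of Corollary \ref{fibers}]
Here $S=X$ and $\mu(x)$ is the length of $\pi^{-1}(x)$. Let $n\geq1$ bound the local embedding dimensions of $X^\nu$. The zero dimensional space $\pi^{-1}(x)$ embeds in $\C^n$, so its algebra $\Bb_x/\gtm_x\Bb_x$ is generated by $n$ elements. All its elements have degree at most $d(x)$ over $\C$. By Lemma \ref{span},
$$
d(x)\leq\mu(x)\leq\binom{d(x)+n-1}{n}.
$$
Now apply Theorem \ref{complete}. For a curve we can take $n=1$, and $d(x)=\mu(x)$ is the multiplicity at $x$.
\end{proof}

\subsection{Completeness is not determined by the equivalence relation}

\begin{example}\label{twins}
\emph{There are irreducible Stein surfaces $X$ and $X'$ with the same normalization $Y$ such that $Y\times_XY=Y\times_{X'}Y$ as complex subspaces of $Y\times Y$, and $\an(Y)$ is integral over $\an(X')$ but not over $\an(X)$.}
\end{example}
\begin{proof}
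\step{1} \emph{The surface $Y$.} We start from a variant of \cite[Ex.~3.10]{abf}. Let $F_1,F_2$ be entire functions whose zeros are the integers $e\geq4$, with orders $e$ and $e-1$ respectively. The surface $\{F_1(x)=zF_2(y)\}\subset\C^3$ is irreducible, because outside a union of lines it is a graph over a connected open set. Let $Y$ be its normalization.

Near $(e,e,0)$ the surface has equation $x^e=zy^{e-1}$ in suitable local coordinates. The map $(u,v)\mapsto(u^{e-1}v,u^e,v^e)$ identifies the normalization of this germ with the quotient of $(\C^2,0)$ by the $e$-th roots of unity. Let $y_e\in Y$ be the corresponding point. Its local ring $(B,\gtn)$ consists of the convergent series in the monomials
$$
[i]_n:=u^{ne-i}v^i,\qquad0\leq i\leq ne.
$$
We call $n$ the weight of $[i]_n$ and abbreviate $[i]:=[i]_1$. The ideal $\gtn^n$ consists of the series whose terms have weight at least $n$. Define
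$$
A:=\C\big[[0],[1],[e-1],[e]\big]+\gtn^e,\qquad A':=A+\gtn^3.
$$
Let $X$ and $X'$ be obtained from Lemma \ref{pinch} by using $A$, respectively $A'$, at each point $y_e$. Both are Stein, by Narasimhan's theorem.

\step{2} \emph{Degrees.} We have $(b-b(y_e))^3\in A'$ for all $b\in B$. So $d\leq3$ on $X'$, and $\an(Y)$ is integral over $\an(X')$.

Suppose that $[2]^k=\sum_{j<k}a_j[2]^j$ with $a_j\in A$ and $k<e$. Then the monomial $[2]^m=[2m]_m$ occurs in some $a_j$, where $m=k-j$. As $m<e$, the integer $2m$ is a sum of $m$ elements of $\{0,1,e-1,e\}$. These cannot all be $0$ or $1$, so $2k\geq2m\geq e-1$. Hence $d(y_e)\geq(e-1)/2$ on $X$, and $\IC$ is meagre by Theorem \ref{complete}.

\step{3} \emph{The equivalence relations.} Both relations are the diagonal away from the points $(y_e,y_e)$. It remains to prove $B\otimes_AB=B\otimes_{A'}B$, that is, $c\otimes1=1\otimes c$ in $B\otimes_AB$ for $c\in\gtn^3$. Every monomial of weight at least $2$ is divisible by $[0]$ or $[e]$, and $\gtn^e\subset A$. So it is enough to treat $c=[i]_3$.

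Let $1\leq a\leq2e$ and $0\leq b\leq e-1$. Choose $p\in\{1,e\}$ with $0\leq a-p\leq e$. Since $[p]$ and $[p-1]$ belong to $A$,
$$
[a]_2\otimes[b]=[a-p]\otimes[p][b]=[a-p]\otimes[p-1][b+1]=[a-1]_2\otimes[b+1].
$$
Thus all the elements $[a]_2\otimes[b]$ with $a+b=i$ are equal. Moving one factor $[0]$ or $[e]$ across the tensor sign shows that $[i]_3\otimes1$ is one of them. Moving two such factors shows the same for $1\otimes[i]_3$.
\end{proof}

\end{document}
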